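\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{proof}

\newcommand{\with}{\mathbin{\&}}
\newcommand{\ALL}{\hbox{\sl ALL2}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\fld}[1]{\langle #1\rangle}
\newcommand{\Inc}{\mathit{Inc}}
\newcommand{\vp}{\vdash_{\!0}}
\newcommand{\acc}{q_{\mathrm{acc}}}
\newcommand{\rej}{q_{\mathrm{rej}}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\el}[1]{\mathsf{#1}}

\begin{document}
\pagestyle{plain}
\title{Undecidability in Second-Order Additive Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In additive linear logic every sequent has exactly two formulas.
Provability is polynomial in the propositional case and NP-complete in
the first-order case.  The known undecidability proofs for second-order
linear logic use the multiplicatives to simulate contraction, and do not
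apply to this fragment.  We prove that second-order additive linear logic
is undecidable.  This holds without units, with existential quantifiers
only, with quantifier-free witnesses, and with one of the two formulas
fixed.  The same translation shows that phase semantics, with quantifiers
ranging over all facts, has no recursive axiomatization.  We also show
that predicative higher-rank subtyping becomes undecidable when
intersection types are added.  In each case a witness encodes an invariant
of a counter machine, and faithfulness is proved with a finite model.
\end{abstract}

\section{Introduction}

Quantification over propositions makes linear logic undecidable even when
the exponentials are removed \cite{lafont96}, and even when only the
multiplicatives are kept \cite{lafontscedrov96}.  What happens when only
the additives are kept?  The resulting logic, \ALL, describes products,
sums and polymorphism in the absence of function types.  To our knowledge,
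its decision problem has remained open.

\subsection{About the additive fragment}

An additive sequent $A\vdash B$ has one hypothesis and one conclusion.
Without quantifiers, cut-free proof search is essentially Whitman's
procedure for free lattices \cite{whitman41}.  Heijltjes and Hughes
\cite{heijltjes15} decide such sequents in time proportional to the
product of the sizes of $A$ and $B$, and prove that first-order
quantifiers raise the complexity only to NP-completeness.

There are reasons to expect second-order quantifiers to be harmless too.
The undecidability proofs for other fragments keep in the context a
hypothesis such as $\forall X.(X\multimap X\otimes X)$, or a restricted
form of it, and use it to copy formulas.  In \ALL\ there is no connective
with which to write this hypothesis and no context in which to keep it.
Moreover, if a bound variable occurs with only one sign, then by
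monotonicity its quantifier can be eliminated by substituting a unit.

Variables that occur with both signs behave differently.  Consider the
additive law of the excluded middle,
\[ I \;=\; \forall Y.(Y\oplus Y^\perp). \]
If $A\vdash B$ is provable, then so is $I\vdash A^\perp\oplus B$.  Thus a
conclusion that faces the hypothesis $I$ can ask for a further entailment,
and it supplies {\em both} sides of that entailment.  We shall use this to
say that a quantified formula $X$ is an invariant of a machine.

\subsection{Results}

We translate each two-counter machine $M$ into an additive formula $F_M$
(Section~\ref{trans}).  If $M$ accepts, then $I\vdash F_M$ has a cut-free
proof with quantifier-free witnesses (Section~\ref{accept}).  If $M$
rejects, then the sequent fails in a finite phase space
(Section~\ref{reject}).

This construction gives three results.  First, provability in \ALL\ is
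$\Sigma^0_1$-complete, and no logic between \ALL\ and full second-order
affine logic is decidable (Theorem~\ref{main}).  Together with
\cite{lafontscedrov96}, this shows that either pair of binary connectives
of linear logic suffices for undecidability at second order.  Second, the
sequents valid in all phase spaces are not recursively enumerable when
quantifiers range over all facts (Theorem~\ref{incomplete}).  Third, in
Section~\ref{subtyping}, we adapt the translation to show that subtyping
with $\to$, $\wedge$ and $\forall$ is undecidable even if quantifiers are
instantiated only by quantifier-free types (Theorem~\ref{sub}).

\subsection{Methodology and Related work}

Lincoln, Scedrov and Shankar \cite{lincoln95} proved that second-order
intuitionistic multiplicative linear logic is undecidable.  Lafont
\cite{lafont96} treated the classical multiplicative-additive fragment,
and Lafont and Scedrov \cite{lafontscedrov96} the classical multiplicative
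fragment.  Kopylov \cite{kopylov95} covered the second-order logics
between the Lambek calculus and affine logic.  All of these systems have
multiplicative connectives.  We take from \cite{lafont96} the method of
proving an encoding of counter machines faithful with a phase space.  Our
encoding is different: it copies no hypothesis, and puts the whole
computation into a witness.  Witnesses that record a computation are
familiar from second-order unification \cite{goldfarb81}.

The main difficulty is that a witness is an arbitrary formula, which might
interact with the connectives around it in unintended ways.  We control
this by means of polarity.  In Andreoli's terminology \cite{andreoli92},
$\oplus$ and $\exists$ are {\em synchronous}, $\with$ and $\forall$ are
{\em asynchronous}, and adjacent connectives of the same kind form a single
phase.  Inserting a connective in order to end a phase is the technique of
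delays, as used by Liang and Miller \cite{liang07}.  We end phases with
{\em guards} $p\with(\cdot)$ and $p^\perp\oplus(\cdot)$, where $p$ is an
atom.  Unlike delays, guards change the meaning of a formula.  Their effect
is computed in Lemma~\ref{guards}, where negation is read on a reflexive
symmetric graph as in Goldblatt \cite{goldblatt74}.  The proofs need
neither cut-elimination nor the completeness of focusing.

Mitchell's subtyping relation for polymorphic types \cite{mitchell88} was
proved undecidable by Tiuryn and Urzyczyn \cite{tiuryn02} and by Wells
\cite{wells95}.  Chrz\k{a}szcz \cite{chrzaszcz98} showed that its
distributivity axiom is not needed for this.  These results allow
impredicative instantiation, and the predicative relation of Odersky and
L\"aufer is decidable \cite{odersky96,dunfield13}.  Jiang, Cui and
Oliveira \cite{jiang25} give a decidable higher-rank system with
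intersections and unions, in which implicit instantiation is restricted.
Theorem~\ref{sub} shows that in such a system it is not enough to exclude
quantifiers from the instances.

\section{Additive Linear Logic and Phase Spaces}
\label{prelim}

The formulas of \ALL\ are built from variables $X$ and their negations
$X^\perp$ by $\with$, $\oplus$, $\forall$ and $\exists$.  Free variables
are also called {\em atoms}.  Negation is extended to all formulas by the
de Morgan laws, so that $A^{\perp\perp}=A$.  We shall not need the units.
A sequent $\vdash A,B$ is a multiset of two formulas, and the rules are
given in Figure~\ref{rules}.  We write $A\vdash B$ for $\vdash A^\perp,B$.
In particular, $A\vdash B$ and $B^\perp\vdash A^\perp$ are the same
sequent.

\begin{figure}[ht]
\[
\infer[\mathit{id}]{\vdash X^\perp,X}{}
\qquad
\infer[\mathit{cut}]{\vdash A,C}{\vdash A,B & \vdash B^\perp,C}
\qquad
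\infer[\with]{\vdash A\with B,C}{\vdash A,C & \vdash B,C}
\]
\[
\infer[\oplus_i]{\vdash A_1\oplus A_2,C}{\vdash A_i,C}
\qquad
\infer[\forall]{\vdash \forall X.A,C}{\vdash A,C}
\qquad
\infer[\exists]{\vdash \exists X.A,C}{\vdash A[B/X],C}
\]
\caption{The sequent calculus \ALL.  In the $\forall$ rule, $X$ is not
free in $C$.  The formula $B$ in the $\exists$ rule is the {\em witness}.}
\label{rules}
\end{figure}

A proof is {\em predicative} if it is cut-free and all its witnesses are
quantifier-free.  We write $A\vp B$ if $A\vdash B$ has a predicative
proof.

A {\em phase space} \cite{girard87} is a commutative monoid $\mathcal M$
with a subset $\bot$.  For $F\subseteq\mathcal M$, put
$F^\perp=\{m\mid mf\in\bot\mbox{ for all }f\in F\}$.  The sets of the form
$F^\perp$ are called {\em facts}.  Ordered by inclusion, they form a
complete lattice on which $(\cdot)^\perp$ is an order-reversing
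involution.  Meets are intersections, and joins are given by
$\bigvee_j F_j=(\bigcap_j F_j^\perp)^\perp$.

An assignment of facts to variables extends to an interpretation
$\sem{A}$ of formulas.  The connectives $\with$ and $\oplus$ are the binary
meet and join, while $\forall X$ and $\exists X$ are the meet and join as
$X$ ranges over {\em all} facts.  Then $\sem{A^\perp}=\sem{A}^\perp$.  We
allow facts to occur in formulas as parameters, and omit the brackets when
the assignment is fixed.  The sequent $A\vdash B$ is {\em valid} in the
space if $\sem A\subseteq\sem B$ under every assignment.  The space is
{\em affine} if $\mathcal M\cdot\bot\subseteq\bot$.

We use the standard soundness theorem
\cite{girard87,lafont96,kopylov95}: a sequent provable in full
second-order linear logic is valid in every phase space, and a sequent
provable in full second-order affine logic (that is, with weakening) is
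valid in every affine phase space.  These proofs may use cuts, and
witnesses with multiplicatives, exponentials and units.  To interpret
exponentials, one may take $!F=(F\cap\{1\})^{\perp\perp}$.

\section{Translating Counter Machines}
\label{trans}

{\em Terms} are built from $0$ and the variables $z_1,z_2$ by the
successor $S$.  Closed terms are identified with numbers.  A {\em pattern}
is a triple $(q,t_1,t_2)$ of a state and two terms, and a
{\em configuration} is a pattern without variables.

A {\em machine} has finitely many states, including three distinct states
$q_0$, $\acc$ and $\rej$.  The last two have no rules.  Every other state
$q$ has exactly one instruction.  An instruction for the first counter is
either one rule
\[ (q,z_1,z_2)\to(q',Sz_1,z_2) \]
or a pair of rules
\[ (q,0,z_2)\to(q',0,z_2),\qquad (q,Sz_1,z_2)\to(q'',z_1,z_2). \]
Instructions for the second counter are symmetric.  The {\em run}
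$\kappa_0,\kappa_1,\ldots$ starts at $\kappa_0=(q_0,0,0)$ and proceeds by
closed instances of the rules, so it is uniquely determined.  The machine
{\em accepts} if the run reaches $\acc$ and {\em rejects} if it reaches
$\rej$.  Every program without input can be effectively converted into a
machine that accepts, rejects or diverges as the program does
\cite{minsky67}.  We recall a standard consequence.

\begin{lemma}\label{separate}
Let $T$ be a set of machines that contains every accepting machine and no
rejecting machine.  Then $T$ is undecidable.  If $T$ is recursively
enumerable, it is $\Sigma^0_1$-complete.
\end{lemma}
\begin{proof}
It suffices to prove the second claim.  Let $U$ be recursively enumerable.
By the recursion theorem, we can compute from $x$ a machine $M_x$ that
enumerates $U$ and $T$ in turns.  It accepts if it first finds $x$ in $U$,
and rejects if it first finds $M_x$ in $T$.  The second event cannot
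happen, since $T$ contains no rejecting machine.  So if $x\in U$, then
$M_x$ accepts and $M_x\in T$.  If $x\notin U$, then $M_x\notin T$, since
otherwise $M_x$ would reject.\qed
\end{proof}

The translation uses the distinct atoms $a_0,a_1,a_2,a_3,b,c,n,g,h,o$,
together with one more atom $q$ for each state $q$.  It is given in
Table~\ref{table}.

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{|l||l|}
\hline
\ \mbox{fields}\ &
\ \fld i A = a_i^\perp\oplus(b\with(c^\perp\oplus(n\with A)))
  \qquad(0\le i\le3)\\
\hline
\ \mbox{terms}\ &
\ 0^*=o\qquad (St)^*=\fld0 t^*\qquad z_i^*=Z_i\\
\hline
\ \mbox{records}\ &
\ R((q,t_1,t_2);A)=(q\with\fld1t_1^*\with\fld2t_2^*)\with\fld3A\\
\hline
\ \mbox{inclusion}\ &
\ \Inc(A,B)=(g\with A)^\perp\oplus(g\with B)\\
\hline
\ \mbox{one step}\ &
\ \Phi(X)=\acc\oplus\exists Z_1\exists Z_2.
   \bigoplus_{l\to r}R(l;\Inc(R(r;I),X))\\
\hline
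\ \mbox{machine}\ &
\ F_M=(h\with I)^\perp\oplus
   \exists X.\big(h\with\Inc(X\oplus R(\kappa_0;I),\Phi(X))\big)\ \\
\hline
\end{array}
\]
\caption{The translation of a machine $M$.  The sum ranges over the rules
$l\to r$ of $M$, and $I=\forall Y.(Y\oplus Y^\perp)$.}
\label{table}
\end{table}

The intended reading is as follows.  A configuration $\kappa$ is coded by
$R(\kappa;I)$, and a set of configurations by the sum of their codes.  The
formula $\Phi(X)$ begins with a synchronous phase that chooses a rule and
values for its variables.  The first two fields check that the rule
applies.  In the third field, the copy of $I$ carried by the code is used
to check that the next code entails $X$.  So $F_M$ asks for an $X$ such
that the initial configuration, and every configuration in $X$, either
accepts or has a successor in $X$.

Notice that $I$ always occurs negated in $F_M$, and that $\Phi(X)$ occurs
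unnegated.  Hence every quantifier of $\vdash I^\perp,F_M$ is existential.

\section{Accepting Runs and their Proofs}
\label{accept}

We first collect some derived rules.  If $C$ is quantifier-free, then
$C\vp C$ by induction on $C$.  If also $A\vp B$, then
$C\with A\vp C\with B$ and $C\oplus A\vp C\oplus B$.  Therefore
\begin{equation}\label{mono}
A\vp B\quad\mbox{implies}\quad R(\kappa;A)\vp R(\kappa;B).
\end{equation}
Put $D(K)=(g\with K)\oplus(g\with K)^\perp$.  For quantifier-free $K$ we
have $I\vp D(K)$, with the witness $g\with K$.

\begin{lemma}\label{middle}
If $A\vp K$ and $K\vp B$, then $K\oplus K^\perp\vp A^\perp\oplus B$ and
$D(K)\vp\Inc(A,B)$.
\end{lemma}
\begin{proof}
The first hypothesis is the same as $K^\perp\vp A^\perp$.  So both $K$ and
$K^\perp$ entail $A^\perp\oplus B$ by a $\oplus$ rule, and the $\with$ rule
gives the first claim.  For the second, apply the first to $g\with A$,
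$g\with K$ and $g\with B$.\qed
\end{proof}

\begin{proposition}\label{complete}
If $M$ accepts, then $I\vp F_M$.
\end{proposition}
\begin{proof}
Let $\kappa_0,\ldots,\kappa_N$ be the run.  Define quantifier-free
formulas by
\[
W_N=\acc,\qquad W_j=R(\kappa_j;D(W_{j+1}))\quad(j<N),\qquad
W=W_0\oplus\cdots\oplus W_N.
\]
For all $j\le N$ we have
\begin{equation}\label{between}
R(\kappa_j;I)\vp W_j\qquad\mbox{and}\qquad W_j\vp W.
\end{equation}
The first sequent follows from (\ref{mono}) if $j<N$, and by selecting the
state if $j=N$.  The second follows by $\oplus$ rules.

We claim that $W_j\vp\Phi(W)$.  This is immediate for $j=N$.  For $j<N$,
Lemma~\ref{middle} and (\ref{between}) give
$D(W_{j+1})\vp\Inc(R(\kappa_{j+1};I),W)$.  By (\ref{mono}),
\[ W_j\vp R(\kappa_j;\Inc(R(\kappa_{j+1};I),W)). \]
The step $\kappa_j\to\kappa_{j+1}$ is the instance of a rule at some
numbers $z_1=m_1$ and $z_2=m_2$.  The displayed conclusion is thus a
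summand in $\Phi(W)$, instantiated with $m_1^*$ and $m_2^*$.  The claim
follows by the $\oplus$ and $\exists$ rules.

By the $\with$ rule we now have $W\vp\Phi(W)$, and also
$W\oplus R(\kappa_0;I)\vp W$.  Lemma~\ref{middle} gives
\[ D(W)\vp\Inc(W\oplus R(\kappa_0;I),\Phi(W)). \]
Let $K=h\with D(W)$.  Then $h\with I\vp K$ and, with the witness $W$,
\[ K\vp\exists X.\big(h\with\Inc(X\oplus R(\kappa_0;I),\Phi(X))\big). \]
Lemma~\ref{middle} gives $K\oplus K^\perp\vp F_M$.  Instantiating $I$ with
the witness $K$ ends the proof.\qed
\end{proof}

In a phase space the invariant may be an infinite join, so the same
argument covers infinite runs.

\begin{proposition}\label{valid}
If $M$ does not reject, then $I\vdash F_M$ is valid in every phase space.
\end{proposition}
\begin{proof}
Fix a space and an assignment.  For facts $A\subseteq B$ we have
$I\subseteq A\oplus A^\perp\subseteq A^\perp\oplus B$.  Applying this to
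$g\with A\subseteq g\with B$ gives $I\subseteq\Inc(A,B)$.

Let $X$ be the join of the facts $R(\kappa_j;I)$ over the whole run.  If
$\kappa_j$ is accepting, then
$R(\kappa_j;I)\subseteq\acc\subseteq\Phi(X)$.  Otherwise $\kappa_{j+1}$
exists, and $R(\kappa_{j+1};I)\subseteq X$.  Since $R$ is monotone in its
last argument,
\[
R(\kappa_j;I)\subseteq R(\kappa_j;\Inc(R(\kappa_{j+1};I),X))
\subseteq\Phi(X).
\]
Thus $X\oplus R(\kappa_0;I)=X\subseteq\Phi(X)$, and so
$I\subseteq\Inc(X\oplus R(\kappa_0;I),\Phi(X))$.  It follows that
$h\with I$ is contained in the second summand of $F_M$.  By the first
observation of the proof, $I\subseteq F_M$.\qed
\end{proof}

\section{Rejecting Runs and their Countermodels}
\label{reject}

Throughout this section $M$ rejects, its run is
$\kappa_0,\ldots,\kappa_N$, and $L$ is the largest counter value in the
run.

In a model, a variable $Z_i$ need not denote the code of a single number.
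We therefore consider matching against sets of numbers.  Given
$U_1,U_2\subseteq\{0,\ldots,L\}$, put
\[
|0|=\{0\},\qquad |z_i|=U_i,\qquad
|St|=\{m\mid 1\le m\le L,\ m-1\in|t|\}.
\]
A configuration $(q,m_1,m_2)$ {\em fits} the pattern $(q',t_1,t_2)$ if
$q=q'$, $m_1\in|t_1|$ and $m_2\in|t_2|$.  Clearly $\kappa_0$ fits itself.

\begin{lemma}\label{fit}
For all $U_1,U_2$ and every rule $l\to r$, if $\kappa_j$ fits $l$, then
$j<N$ and $\kappa_{j+1}$ fits $r$.
\end{lemma}
\begin{proof}
The $i$th term of $l$ is $0$, $z_i$ or $Sz_i$.  Hence $\kappa_j=l\theta$
for a substitution $\theta$ that sends each $z_i$ occurring in $l$ into
$U_i$.  The rule applies to $\kappa_j$, so $j<N$, and
$\kappa_{j+1}=r\theta$ by determinism.  All variables of $r$ occur in $l$,
and the counters of $\kappa_{j+1}$ are at most $L$.  So $\kappa_{j+1}$ fits
$r$.\qed
\end{proof}

We store the run in a finite graph.  Its {\em nodes} are
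$\nu_0,\ldots,\nu_L$, $\gamma_0,\ldots,\gamma_N$ and $e$.  Four partial
functions on nodes are defined by the following equations, in which
$\kappa_j=(q,m_1,m_2)$:
\[
f_0(\nu_{m+1})=\nu_m,\qquad f_1(\gamma_j)=\nu_{m_1},\qquad
f_2(\gamma_j)=\nu_{m_2},\qquad f_3(\gamma_j)=e.
\]
The {\em points} of the graph are the nodes, the triples $(x,i,k)$ with $x$
a node, $0\le i\le3$ and $1\le k\le3$, and a further point $u_p$ for each
atom $p$ of the translation.  To each such atom we attach a set $V_p$ of
points:
\begin{itemize}
\item $V_{a_i}$ consists of the triples $(x,i,1)$ with the given $i$;
\item $V_b$ consists of all triples $(x,i,2)$, and $V_c$ of all triples
  $(x,i,3)$;
\item $V_n$ is the set of nodes, $V_g=\{\gamma_0,\ldots,\gamma_N\}$,
  $V_h=\{e\}$ and $V_o=\{\nu_0\}$;
\item for a state $q$, $V_q$ consists of the $\gamma_j$ such that
  $\kappa_j$ has state $q$.
\end{itemize}
The {\em neighbor} relation $\sim$ is the least reflexive and symmetric
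relation such that
\begin{enumerate}
\item $x\sim(x,i,1)\sim(x,i,2)\sim(x,i,3)$ for all nodes $x$ and all $i$;
\item $(x,i,3)\sim f_i(x)$ whenever $f_i(x)$ is defined;
\item $e\sim\gamma_j$ for all $j$;
\item $u_p\sim y$ for all points $y\notin V_p$.
\end{enumerate}
No point $u_{p'}$ lies in any $V_p$.  Hence the neighbors of $u_p$ are
exactly the points outside $V_p$.

Let $\mathcal M$ consist of the points and three new elements $1$,
$\delta$ and $\omega$.  The element $1$ is the unit.  The product of two
neighboring points is $\delta$, and every other product of two non-units
is $\omega$.  This operation is commutative.  It is associative, because a
product of three non-units is $\omega$ under either bracketing.  With
$\bot=\{\omega\}$ we obtain a finite affine phase space.  We assign to the
atom $p$ the fact $\{u_p\}^\perp$, whose set of points is exactly $V_p$.

\begin{lemma}\label{graph}
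Let $x$ be a point, and let $A$, $B$ and the $A_j$ be facts.
\begin{enumerate}
\item $x\in A^\perp$ iff $x$ has no neighbor in $A$.
\item $x\in A^\perp\oplus B$ iff every neighbor of $x$ that lies in $A$
  has a neighbor in $B$.
\item $x\in\bigvee_jA_j$ iff every neighbor of $x$ has a neighbor in some
  $A_j$.
\item $x\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $1\notin A$, item 1 is immediate from the definition of the product.
If $1\in A$, then $A^\perp=\{\omega\}$ and $A=A^{\perp\perp}=\mathcal M$.
Both sides are then false, as $x\sim x$.  Items 2 and 3 follow by applying
item 1 twice, since $A^\perp\oplus B=(A\cap B^\perp)^\perp$ and
$\bigvee_jA_j=(\bigcap_jA_j^\perp)^\perp$.  By item 2 and reflexivity,
$x\in A^\perp\oplus A$ for every fact $A$, which is item 4.\qed
\end{proof}

The next lemma gives the meaning of the guards.  It holds for arbitrary
facts, so it accounts for all possible witnesses.  Its second item says
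that a guarded synchronous phase makes a single choice at a node.

\begin{lemma}\label{guards}
Let $x$ be a node, and let $A$, $B$ and the $A_j$ be facts.
\begin{enumerate}
\item $x\in\fld iA$ iff $f_i(x)$ is defined and lies in $A$.
\item Suppose that all points of all the $A_j$ are nodes.  If
  $x\in\bigvee_jA_j$, then $x\in A_j$ for some $j$.
\item If $e\in\Inc(A,B)$ and $\gamma_j\in A$, then $\gamma_j\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The only neighbor of $x$ in $V_{a_i}$ is $(x,i,1)$.  The only neighbor
of this point in $V_b$ is $(x,i,2)$, whose only neighbor in $V_c$ is
$(x,i,3)$.  The last point has a neighbor in $V_n$ iff $f_i(x)$ is defined,
and then $f_i(x)$ is the only one.  Now apply Lemma~\ref{graph}(2) twice.

(2) By Lemma~\ref{graph}(3), the point $(x,0,1)$ has a neighbor in some
$A_j$.  That neighbor is a node, so it is $x$.

(3) The point $\gamma_j$ is a neighbor of $e$ and lies in $g\with A$.  By
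Lemma~\ref{graph}(2), it has a neighbor in $g\with B$.  Its only neighbor
in $V_g$ is itself.\qed
\end{proof}

Given facts $Z_1$ and $Z_2$, take $U_i=\{m\mid\nu_m\in Z_i\}$.  By
Lemma~\ref{guards}(1) and induction on $t$, we have $\nu_m\in t^*$ iff
$m\in|t|$.  Hence, for every pattern $\pi$ and every fact $A$,
\begin{equation}\label{record}
\gamma_j\in R(\pi;A)\quad\mbox{iff}\quad
\kappa_j\mbox{ fits }\pi\mbox{ and }e\in A.
\end{equation}

\begin{proposition}\label{sound}
If $M$ rejects, then $I\vdash F_M$ fails in a finite affine phase space.
\end{proposition}
\begin{proof}
We use the space and the assignment just defined.  Since $e\in I$, it
suffices to derive a contradiction from $e\in F_M$.

The point $e$ is its own neighbor and lies in $h\with I$.  By
Lemma~\ref{graph}(2), it has a neighbor in the second summand of $F_M$.
That summand is contained in the fact $h$, so the neighbor is $e$.  By
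Lemma~\ref{guards}(2), there is a fact $X$ with
$e\in\Inc(X\oplus R(\kappa_0;I),\Phi(X))$.  Lemma~\ref{guards}(3) then
gives, for all $j$,
\begin{equation}\label{invariant}
\gamma_j\in X\ \mbox{ or }\ \gamma_j\in R(\kappa_0;I)
\qquad\mbox{implies}\qquad\gamma_j\in\Phi(X).
\end{equation}
By (\ref{record}) we have $\gamma_0\in R(\kappa_0;I)$, and so
$\gamma_0\in\Phi(X)$.  Let $j$ be the largest index with
$\gamma_j\in\Phi(X)$.

The fact $\Phi(X)$ is the join of $\acc$ and of the facts
$R(l;\Inc(R(r;I),X))$, for all rules $l\to r$ and all facts $Z_1,Z_2$.
Each of these is contained in the value of a state atom, so all its points
are nodes.  By Lemma~\ref{guards}(2), $\gamma_j$ lies in one of them.  It
does not lie in $\acc$, because the run rejects.  Hence
$\gamma_j\in R(l;\Inc(R(r;I),X))$ for some rule and some $Z_1,Z_2$.

By (\ref{record}), $\kappa_j$ fits $l$ and $e\in\Inc(R(r;I),X)$.  By
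Lemma~\ref{fit}, $j<N$ and $\kappa_{j+1}$ fits $r$.  Since $e\in I$,
(\ref{record}) gives $\gamma_{j+1}\in R(r;I)$.  So $\gamma_{j+1}\in X$ by
Lemma~\ref{guards}(3), and $\gamma_{j+1}\in\Phi(X)$ by (\ref{invariant}).
This contradicts the choice of $j$.\qed
\end{proof}

\section{The Decision Problem for \ALL}
\label{decision}

\begin{theorem}\label{main}
Let $\mathcal L$ be a set of \ALL\ sequents that contains every
predicatively provable sequent, and whose members are valid in all finite
affine phase spaces.  Then $\mathcal L$ is undecidable, and it is
$\Sigma^0_1$-complete if it is recursively enumerable.  In particular,
provability and predicative provability in \ALL\ are
$\Sigma^0_1$-complete.  These statements remain true under either of the
following restrictions:
\begin{enumerate}
\item the sequent is $\vdash I^\perp,F$ and contains no universal
  quantifier;
\item the sequent is $\vdash I^\perp,F$ and has no free variable.
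\end{enumerate}
\end{theorem}
\begin{proof}
Consider the set of machines $M$ such that $I\vdash F_M$ belongs to
$\mathcal L$.  By Propositions~\ref{complete} and~\ref{sound}, it satisfies
the hypothesis of Lemma~\ref{separate}.  Since $F_M$ is computable from
$M$, the general claim follows, and the sequents used satisfy
restriction~1.  For restriction~2, replace $F_M$ by its universal closure.
As $I$ is closed, a predicative proof extends by $\forall$ rules, and
validity is unchanged.  Finally, the provable sequents and the
predicatively provable sequents are recursively enumerable, and they are
valid by soundness.\qed
\end{proof}

By soundness, the theorem applies to the additive sequents of every logic
between \ALL\ and full second-order affine logic.  No conservativity result
is needed for this.  Lafont's theorem on the multiplicative-additive
fragment \cite{lafont96} is one instance, and the additive-exponential
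fragment is another.

\begin{theorem}\label{incomplete}
Let $\mathcal C$ be a class of phase spaces that contains all finite affine
ones.  The set of \ALL\ sequents valid throughout $\mathcal C$ is
$\Pi^0_1$-hard, and hence is not recursively enumerable.  In particular,
some additive sequent is valid in every phase space but is not provable in
full second-order linear logic.
\end{theorem}
\begin{proof}
By Propositions~\ref{valid} and~\ref{sound}, $I\vdash F_M$ is valid
throughout $\mathcal C$ iff $M$ does not reject.  The latter property is
$\Pi^0_1$-complete.  The last claim follows because the provable sequents
are valid and recursively enumerable.\qed
\end{proof}

Okada's completeness theorem for second-order phase semantics
\cite{okada99} lets the quantifiers range over a chosen family of facts.
Theorem~\ref{incomplete} shows that this freedom cannot be removed, even
if a recursive set of axioms is added to the logic.

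\section{Embedding Counter Machines in Subtyping}
\label{subtyping}

The witnesses of Proposition~\ref{complete} are quantifier-free, so the
method also applies to predicative type systems.  {\em Types} are built from
variables by $\to$, $\wedge$ and $\forall$, and a {\em monotype} is a type
without $\forall$.  Arrows associate to the right.  Figure~\ref{subrules}
defines the relation $\le$.  Without $\wedge$, it is the decidable relation
of Odersky and L\"aufer \cite{odersky96,dunfield13}.

\begin{figure}[ht]
\[
\infer{\alpha\le\alpha}{}
\qquad
\infer{A\to B\le A'\to B'}{A'\le A & B\le B'}
\qquad
\infer{A\le B\wedge C}{A\le B & A\le C}
\]
\[
\infer{A_1\wedge A_2\le B}{A_i\le B}
\qquad
\infer{A\le\forall\alpha.B}{A\le B}
\qquad
\infer{\forall\alpha.A\le B}{A[\tau/\alpha]\le B}
\]
\caption{Predicative subtyping with intersections.  Here $\tau$ is a
monotype.  In the rule for $\forall$ on the right, $\alpha$ is not free in
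$A$.}
\label{subrules}
\end{figure}

A {\em set model} is a set $\mathcal D$ with a binary operation and an
assignment of subsets of $\mathcal D$ to the variables.  The type $A\to B$
denotes $\{f\mid f\cdot x\in B\mbox{ for all }x\in A\}$, the connective
$\wedge$ denotes intersection, and $\forall\alpha$ denotes the intersection
as $\alpha$ ranges over all subsets.  Inclusion in set models validates the
rules of Figure~\ref{subrules}.  It also validates transitivity,
impredicative instantiation, and the distributivity laws of
\cite{mitchell88} and \cite{bcd83}.

The translation is dual to that of Table~\ref{table}.  An invariant is now
an intersection, and $\Id=\forall\beta.(\beta\to\beta)$ takes the role of
$I$.  We use distinct free variables $\rho,o,s,\ell_0,\ell_1,\ell_2$ and one
more for each state.  Define
\begin{align*}
0^\circ&=o,\qquad (St)^\circ=s\wedge(\ell_0\to t^\circ),\qquad
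  z_i^\circ=\zeta_i,\\
(q,t_1,t_2)^\circ&=q\wedge(\ell_1\to t_1^\circ)\wedge(\ell_2\to t_2^\circ),\\
C(\pi;A)&=\pi^\circ\to A\to\rho,\\
H&=\acc\to(\rho\to\rho)\to\rho,\\
\Psi(\alpha)&=H\wedge\forall\zeta_1\forall\zeta_2.
  \textstyle\bigwedge_{l\to r}C(l;\alpha\to C(r;\Id)),\\
A_M&=\forall\alpha.\big((\Psi(\alpha)\to(\alpha\wedge C(\kappa_0;\Id)))
  \to\rho\big).
\end{align*}

\begin{proposition}\label{subcomplete}
If $M$ accepts, then $A_M\le\Id\to\rho$.
\end{proposition}
\begin{proof}
Every monotype $\tau$ satisfies $\tau\le\tau$ and $\Id\le\tau\to\tau$.
Also, $A'\le A$ implies $C(\kappa;A)\le C(\kappa;A')$.  For the run
$\kappa_0,\ldots,\kappa_N$, define monotypes
\[
\tau_N=H,\qquad \tau_j=C(\kappa_j;\tau_{j+1}\to\tau_{j+1})\quad(j<N),
\qquad\tau=\tau_0\wedge\cdots\wedge\tau_N.
\]
Then $\tau\le\tau_j$ and $\tau_j\le C(\kappa_j;\Id)$ for all $j$.  For
$j=N$, the latter uses $\kappa_N^\circ\le\acc$ and $\Id\le\rho\to\rho$.
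For $j<N$, the arrow rule therefore gives
$\tau_{j+1}\to\tau_{j+1}\le\tau\to C(\kappa_{j+1};\Id)$, and so
\[ C(\kappa_j;\tau\to C(\kappa_{j+1};\Id))\le\tau_j. \]
The left side is an instance of a conjunct in $\Psi(\tau)$, with codes of
numbers in place of $\zeta_1$ and $\zeta_2$.  Hence $\Psi(\tau)\le\tau_j$.
This also holds for $j=N$, so $\Psi(\tau)\le\tau$.  In addition,
$\tau\le\tau\wedge C(\kappa_0;\Id)$.  The arrow rule, followed by
instantiation of $\beta$ with $\tau$, gives
\[ \Id\le\Psi(\tau)\to(\tau\wedge C(\kappa_0;\Id)). \]
One more arrow rule, followed by instantiation of $\alpha$ with $\tau$,
gives the claim.\qed
\end{proof}

\begin{proposition}\label{subsound}
If $M$ rejects, then $A_M\not\subseteq\Id\to\rho$ in some finite set model.
\end{proposition}
\begin{proof}
Let $\kappa_0,\ldots,\kappa_N$ and $L$ be as in Section~\ref{reject}.  The
elements of $\mathcal D$ are $\nu_m$ for $m\le L$, $\gamma_j$ and $d_j$ for
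$j\le N$, and $\lambda_0,\lambda_1,\lambda_2,\el{id},\el{k},\el{yes},
\el{no}$.  Writing $\kappa_j=(q,m_1,m_2)$, define
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\nu_{m+1}\cdot\lambda_0=\nu_m, &
\gamma_j\cdot\lambda_1=\nu_{m_1}, &
\gamma_j\cdot\lambda_2=\nu_{m_2},\\[2pt]
\el{id}\cdot x=x, &
\el{yes}\cdot x=\el{yes}, &
\el{k}\cdot x=\el{yes}\quad(x\ne\el{id}),\\[2pt]
d_j\cdot\gamma_j=\el{k}, &
d_j\cdot x=\el{yes}\quad(x\ne\gamma_j). &
\end{array}
\]
All other products are $\el{no}$.  Assign $\{\el{yes}\}$ to $\rho$,
$\{\nu_0\}$ to $o$, $\{\nu_m\mid m\ge1\}$ to $s$, and $\{\lambda_i\}$ to
$\ell_i$.  To a state $q$, assign the set of $\gamma_j$ such that
$\kappa_j$ has state $q$.  For arbitrary subsets $A$ and $B$, the
definitions give:
\begin{enumerate}
\item[(a)] $\el{id}\in A\to B$ iff $A\subseteq B$, and in particular
  $\el{id}\in\Id$;
\item[(b)] $\el{k}\notin A\to\rho$ iff $\el{id}\in A$;
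\item[(c)] $d_j\notin B\to A\to\rho$ iff $\gamma_j\in B$ and
  $\el{id}\in A$.
\end{enumerate}
Given subsets $\zeta_1,\zeta_2$, take $U_i=\{m\mid\nu_m\in\zeta_i\}$.  By
induction on $t$, $\nu_m\in t^\circ$ iff $m\in|t|$.  So
$\gamma_j\in\pi^\circ$ iff $\kappa_j$ fits $\pi$, and (c) gives
\begin{equation}\label{corecord}
d_j\notin C(\pi;A)\quad\mbox{iff}\quad
\kappa_j\mbox{ fits }\pi\mbox{ and }\el{id}\in A.
\end{equation}

By (a) and (b), $\el{k}\notin\Id\to\rho$.  Suppose that also
$\el{k}\notin A_M$.  By (b) and (a), there is then a subset $X$ with
$\Psi(X)\subseteq X\cap C(\kappa_0;\Id)$.  By (\ref{corecord}),
$d_0\notin C(\kappa_0;\Id)$, so $d_0\notin\Psi(X)$.  Let $j$ be the largest
index with $d_j\notin\Psi(X)$.

Since $\kappa_j$ is not accepting, $d_j\in H$ by (c).  Hence
$d_j\notin C(l;X\to C(r;\Id))$ for some rule $l\to r$ and some subsets
$\zeta_1,\zeta_2$.  By (\ref{corecord}) and (a), $\kappa_j$ fits $l$ and
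$X\subseteq C(r;\Id)$.  By Lemma~\ref{fit}, $j<N$ and $\kappa_{j+1}$ fits
$r$, so $d_{j+1}\notin C(r;\Id)$.  Therefore $d_{j+1}\notin X$, and so
$d_{j+1}\notin\Psi(X)$.  This contradicts the choice of $j$.  We conclude
that $\el{k}\in A_M$.\qed
\end{proof}

\begin{theorem}\label{sub}
The relation $\le$ is $\Sigma^0_1$-complete, even when its right side is
fixed to be $(\forall\beta.\beta\to\beta)\to\rho$.  Every extension of
$\le$ that is sound for finite set models is undecidable.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{separate}, using Propositions~\ref{subcomplete}
and~\ref{subsound}.  The relation $\le$ itself is sound for set models and
recursively enumerable.\qed
\end{proof}

\section{Conclusion and Future Work}

We have shown that second-order additive linear logic is undecidable and
that its phase semantics, with quantification over all facts, is not
axiomatizable.  Undecidability needs neither contraction nor
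impredicativity.  A witness can list the configurations of a run, and a
variable that occurs with both signs can link each configuration to the
next.  The same two ingredients are present in predicative subtyping with
intersections.

Our formulas place existential quantifiers below additive connectives that
are themselves in the scope of $\exists X$.  The translation therefore does
not settle the case in which both formulas of the sequent are prenex.  It
also gives only a lower bound for validity in all phase spaces, whose exact
degree we have not determined.

\end{document}
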